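\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{reptheorem}[1]
 {\renewcommand{\reptitle}{Theorem \ref{#1}}\begin{repinner}}
 {\end{repinner}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tn}{\textnormal}
\newcommand{\zfc}{\tn{ZFC}}
\newcommand{\HOD}{\tn{HOD}}
\newcommand{\OD}{\tn{OD}}
\newcommand{\uB}{\tn{uB}}
\newcommand{\Ord}{\tn{Ord}}
\newcommand{\Col}{\tn{Col}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\res}{{\restriction}}
\newcommand{\sto}{(\Sigma^2_1)^{\tn{uB}}}

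\title[$\Omega$-logic and universally Baire sets in HOD]
 {On $\Omega$-logic and the universally Baire sets of $\tn{HOD}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assume there is a proper class of Woodin cardinals.
Goldberg and Hathaway showed that true $\sto$ statements hold in $\HOD$,
 and they obtained the converse when $\HOD$ also has a proper class of
 Woodin cardinals.
We prove converses that assume nothing about $\HOD$.
The models $V$ and $\HOD$ have exactly the same $\Omega$-theorems
 (Theorem~\ref{main}) and the same derived models (Theorem~\ref{derived}).
A $\sto$ statement is true iff it holds in every set generic extension
 of $\HOD$ (Theorem~\ref{tfae}).
We also prove in $\zfc$ that a universally Baire set is universally Baire
 in every inner model closed under $2^{\aleph_0}$-sequences
 (Theorem~\ref{sequences}).
Upwards absoluteness for arbitrary witnesses remains open.
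\end{abstract}

\maketitle

\section{Introduction}

Large cardinals in $V$ need not be large in $\HOD$ \cite{cfh}.
One can still ask whether $\HOD$ sees what they imply about the
 universally Baire (uB) sets of reals.
Let $\Gamma^\infty$ be the collection of these sets.
A statement about a set of reals $C$ is $\sto$ iff it has the form
 $$(\exists A\in\Gamma^\infty)\ \langle H(\omega_1),\in,A,C\rangle\models\psi.$$
Goldberg and Hathaway \cite{gh} proved from a proper class of Woodin cardinals
 that true $\sto$ sentences hold in $\HOD$.
In particular, every theorem of $\Omega$-logic is a theorem of the
 $\Omega$-logic of $\HOD$.

For the upwards direction they assume that $\HOD$ has a proper class of
 Woodin cardinals, or at least that its uB sets have the closure properties
 that such cardinals provide.
This follows from an extendible cardinal together with the HOD hypothesis,
 but it is not known to follow from large cardinals alone.
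The difficulty is that $\HOD$ might have uB sets that behave badly,
 and such a set might serve in $\HOD$ as an $\Omega$-proof of a sentence
 that has no $\Omega$-proof in $V$.
Our main result is that no such proofs exist:

\begin{reptheorem}{main}
Assume there is a proper class of Woodin cardinals.
Let $\mathsf T\supseteq\zfc$ be a theory and $x$ a real, both in $\HOD$.
Then for every formula $\varphi$,
 $$\mathsf T\vdash_\Omega\varphi(x)\quad\Longleftrightarrow\quad
 \HOD\models\big[\,\mathsf T\vdash_\Omega\varphi(x)\,\big].$$
\end{reptheorem}

No covering property of $\HOD$ is used, so the theorem applies on both sides
 of the HOD dichotomy.
The obstacle to proving it is that being strongly $A$-closed
 is a universal statement about $A$, and we have no basis theorem for
 such statements when $A$ is an arbitrary uB set of $\HOD$.
We replace it with an existential statement:
 certain countable trees can be mapped into the trees that $\HOD$ has for $A$.
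Measures in $V$ show that the maps exist.
The statement that they exist does not mention the measures,
 and so it is absolute to $\HOD$.

There are two companion results.
Call a set of reals \textit{uB-scaled} iff it is uB and both it and its
 complement have uB semiscales.
If there is a proper class of Woodin cardinals, then every uB set is uB-scaled.

\begin{reptheorem}{tfae}
Assume there is a proper class of Woodin cardinals.
For a $\sto$ sentence $\varphi$, the following are equivalent:
\begin{itemize}
\item[1)] $\varphi$ is true.
\item[2)] In $\HOD$, $\varphi$ has a \tn{uB}-scaled witness.
\item[3)] $\varphi$ holds in every set generic extension of $\HOD$.
\end{itemize}
The same holds with a parameter that is \tn{uB}-scaled in $\HOD$.
\end{reptheorem}

\begin{reptheorem}{derived}
Let $\lambda$ be a limit of Woodin cardinals, and let $V(\R^*)$ be a symmetric
 extension of $V$ by $\Col(\omega,{<}\lambda)$.
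Then $V(\R^*)$ and $\HOD^V(\R^*)$ have the same Suslin, co-Suslin sets of reals.
\end{reptheorem}

Finally, we show that universal Baireness depends only on sequences of
 ordinals of length continuum. This needs no large cardinals.

\begin{reptheorem}{sequences}
Let $M$ be an inner model of $\zfc$ that contains every
 $2^{\aleph_0}$-sequence of ordinals, and let $\lambda$ be an infinite cardinal.
Then every ${\le}\lambda$-\tn{uB} set of reals is ${\le}\lambda$-\tn{uB} in $M$.
\end{reptheorem}

So forcing that adds no such sequences creates no uB sets,
 even if it destroys every Woodin cardinal.
Larson and Shelah \cite{ls} used measures to prove a related
 preservation result for homogeneously Suslin sets.

We do not settle Questions 1.1 and 1.2 of \cite{gh} as they are posed.
The first asks whether a $\sto$ sentence with an \textit{arbitrary} uB witness
 in $\HOD$ must be true.
The second asks whether a set that is uB via $\OD$ trees,
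 and its complement, must have scales that are $\OD$ and uB.
We show that the second is equivalent to the assertion that in $\HOD$ every uB set
 has a uB semiscale (Lemma~\ref{scaled_iff}).
We also show that both answers are positive if $\HOD$ arises from a model with
 a proper class of Woodin cardinals by adding set generic objects and no new
 sequences of length continuum (Corollary~\ref{hod_sequences}).

\section{Preliminaries}

We write $\R$ for ${}^\omega\omega$, and we identify subsets of
 $\omega^k\times\R^l$ with sets of reals.
Inner models satisfy $\zfc$.
If $T$ is a tree on $\omega\times\Ord$, then $T_s=\{v:(s,v)\in T\}$ and
 $T_x=\bigcup_nT_{x\res n}$.
If $R$ is a tree on $\omega\times\omega\times\Ord$, then $p[R]$ is its
 projection to the first two coordinates.

A set $A$ is ${\le}\lambda$-uB iff $A=p[T]$ for some trees $T,S$ that project
 to complements in $V^{\Col(\omega,\lambda)}$.
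It is ${<}\lambda$-uB iff it is ${\le}\gamma$-uB for all $\gamma<\lambda$,
 and uB iff it is ${\le}\gamma$-uB for all $\gamma$ \cite{fmw}.
Whether a tree on ordinals has a branch is absolute between transitive models.
In particular, trees with disjoint projections have disjoint projections
 in every outer model.
So the \textit{extension} of a uB set to a larger model, computed from any
 pair of its trees that project to complements there, does not depend on the pair.

Following \cite{gh}, an inner model $H$ is a \textit{weak ground} iff every set
 belongs to a set generic extension $H[G]\subseteq V$.

\begin{fact}[Vop\v{e}nka]
\label{vopenka}
If $X\subseteq\gamma$, then $\HOD_X$ is a generic extension of $\HOD$ by a
 poset of size at most $2^{2^{|\gamma|}}$, as computed in $V$.
Hence $\HOD$ is a weak ground, and by relativizing, so is $\HOD_X$.
\end{fact}
\begin{proof}
See the proof of Theorem 15.46 of \cite{jech}.
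The poset is a copy of the nonempty $\OD$ subsets of $\mathcal P(\gamma)$,
 and the generic $G_X$ consists of those that contain $X$.
Every $\OD_X$ set of ordinals is in $\HOD[G_X]$, because
 $\chi(\xi,X)$ holds iff $\{Y:\chi(\xi,Y)\}\in G_X$.
\end{proof}

The next lemma is Lemma 2.13 of \cite{gh}, stated for weak grounds.

\begin{lemma}
\label{extend}
Let $H$ be a weak ground and let $\bar A$ be \tn{uB} in $H$.
For every $\lambda$ there are trees $T,S\in H$ that project to complements
 in $V^{\Col(\omega,\lambda)}$ and satisfy $p[T]\cap H=\bar A$.
Thus $\bar A$ has an extension to $V$, and this extension is \tn{uB}.
\end{lemma}
\begin{proof}
Fix $G\subseteq\mathbb P$ generic over $H$ with
 $V_{\lambda+\omega}\subseteq H[G]\subseteq V$.
Take trees for $\bar A$ in $H$ that project to complements after forcing with
 $\mathbb P\times\Col(\omega,\lambda)$.
If $g$ is $\Col(\omega,\lambda)$-generic over $V$,
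 then $H[G][g]$ and $V[g]$ have the same reals.
\end{proof}

A \textit{semiscale} on $A$ is a sequence of norms $\phi_n:A\to\Ord$ with the
 following property: if $x_k\in A$, $x_k\to x$, and each $\phi_n(x_k)$ is
 eventually constant in $k$, then $x\in A$.
Its \textit{code} is
 $$\{(n,x,y):x,y\in A\mbox{ and }\phi_n(x)\le\phi_n(y)\},$$
 and it is called uB or $\OD$ iff its code is.
We always take $\phi_n$ to be the rank function of its prewellordering.
The \textit{tree} of the semiscale is
 $$\{(x\res n,\langle\phi_0(x),\dots,\phi_{n-1}(x)\rangle):x\in A,\ n<\omega\},$$
 and it projects to $A$.
The following lemma is in essence from Section 3 of \cite{lsw}.

\begin{lemma}
\label{semiscale_abs}
Let $M$ be a transitive model of $\zfc$ in which $E$ codes a semiscale on $A$.
Let $T_A,S_A,T_E,S_E\in M$ be trees that project in $M$ to
 $A$, its complement, $E$, and its complement.
Let $X$ be a set of reals in an outer model of $\zfc$, and suppose that both pairs
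 project to complements on tuples from $X$.
Then the restriction of $p[T_E]$ to $X$ codes a sequence of norms on
 $p[T_A]\cap X$, and the tree $U$ of these norms satisfies
 $p[U]\cap X=p[T_A]\cap X$.
\end{lemma}
\begin{proof}
A failure of the conclusion is witnessed by one of the following:
 a related pair with a coordinate outside the set,
 a failure of totality or transitivity,
 an infinite strictly descending sequence,
 or reals $x_k$ in the set and $x$ outside it such that
 $x_k\res k=x\res k$ and $x_k,x_l$ are equivalent in the $n$th relation
 whenever $n<k\le l$.
Each of these says that countably many tuples of reals satisfy a closed condition
 and lie in the projections of specified trees among $T_A,S_A,T_E,S_E$.
So it amounts to a branch through a tree in $M$.
That tree has no branch in $M$, and therefore has none at all.
\end{proof}

A \textit{weak homogeneity system} for $T$ is a family of countably complete
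 ultrafilters $\mu_{s,t}$ on $T_s$, indexed by the nodes $(s,t)$ of a tree on
 $\omega\times\omega$, with two properties.
First, $\mu_{s',t'}$ projects to $\mu_{s,t}$ whenever $(s',t')$ extends $(s,t)$.
Second, $x\in p[T]$ iff $(x,y)\in D(\vec\mu)$ for some $y$.
Here $(x,y)\in D(\vec\mu)$ means that every $\mu_{x\res n,y\res n}$ is defined,
 and that for all choices of $Y_n\in\mu_{x\res n,y\res n}$ there is an $f$ with
 $f\res n\in Y_n$ for all $n$.

\begin{fact}[Martin, Solovay, Steel, Woodin; see \cite{larson,steel}]
\label{msw}
\
\begin{itemize}
\item[1)] If $\delta$ is Woodin and $T,S$ project to complements in
 $V^{\Col(\omega,\delta)}$, then for every $\kappa<\delta$ the tree $T$ has a weak
 homogeneity system of $\kappa$-complete ultrafilters.
\item[2)] If $\vec\mu$ consists of $\kappa$-complete ultrafilters, then
 $D(\vec\mu)$ is ${<}\kappa$-\tn{uB}.
\item[3)] If $\lambda$ is a limit of Woodin cardinals, then every
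 ${<}\lambda$-\tn{uB} set has a ${<}\lambda$-\tn{uB} scale.
\item[4)] Suppose there is a proper class of Woodin cardinals and $B$ is \tn{uB}.
 Then $B$ has a \tn{uB} scale, and every set of reals in $L(B,\R)$ is \tn{uB}.
 If $B^h$ is the extension of $B$ to a set generic extension $V[h]$, then
 $\langle H(\omega_1),\in,B\rangle\preceq
  \langle H(\omega_1)^{V[h]},\in,B^h\rangle$.
 Moreover, $\sto$ sentences are absolute between $V$ and $V[h]$.
\end{itemize}
\end{fact}

We will also use the main theorem of Goldberg and Hathaway.

\begin{fact}[{\cite[Theorem 6.6]{gh}}]
\label{down}
Assume there is a proper class of Woodin cardinals.
Suppose $C$ and its complement have scales that are $\OD$ and \tn{uB}.
If a $\sto$ statement $\varphi(C)$ is true, then
 $\HOD\models\varphi(C\cap\HOD)$.
\end{fact}

\section{Upwards absoluteness for scaled witnesses}

In this section we assume a proper class of Woodin cardinals.
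Given a uB set $\bar A$ of $\HOD$, we write $A$ for its extension to $V$.
The sets that arise this way are the ones that \cite{gh} calls
 \textit{uB via \tn{OD} trees}.

\begin{lemma}
\label{scaled_iff}
Let $\bar A$ be \tn{uB} in $\HOD$.
Then $\bar A$ is \tn{uB}-scaled in $\HOD$ iff $A$ and its complement have scales
 that are $\OD$ and \tn{uB}.
\end{lemma}
\begin{proof}
For the right to left direction, apply Fact~\ref{down} to the statement that
 $A$ and its complement have uB scales.

Conversely, let $\bar E$ code a uB semiscale on $\bar A$ in $\HOD$.
Its extension $E$ is $\OD$ and uB by Lemma~\ref{extend}.
By Lemma~\ref{semiscale_abs}, $E$ codes norms on $A$ whose tree $U$
 projects to $A$.
This tree is $\OD$ and belongs to $L(E,\R)$.
So the scale given by the leftmost branches of $U$ is $\OD$,
 and it is uB by Fact~\ref{msw}.
The complement of $A$ is treated in the same way.
\end{proof}

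\begin{lemma}
\label{elementary}
Let $\bar A$ be \tn{uB}-scaled in $\HOD$.
Then $\langle H(\omega_1)^{\HOD},\in,\bar A\rangle$ and
 $\langle H(\omega_1),\in,A\rangle$ satisfy the same sentences.
Every set of reals definable without parameters in the second structure is the
 extension of a \tn{uB} set of $\HOD$.
\end{lemma}
\begin{proof}
A sentence true in $\langle H(\omega_1),\in,A\rangle$ is a $\sto$ statement
 about $A$ with a vacuous quantifier.
So the first claim follows from Lemma~\ref{scaled_iff} and Fact~\ref{down}.

Now let $\chi$ be a formula.
It is a true $\sto$ statement about $A$ that $\chi$ defines a uB-scaled set.
So in $\HOD$, $\chi$ defines a uB-scaled set $\bar P$.
The join of $\bar A$ and $\bar P$ is uB-scaled in $\HOD$.
By the first claim applied to this join, $\chi$ defines $P$ in $V$.
\end{proof}

\begin{theorem}
\label{tfae}
Assume there is a proper class of Woodin cardinals.
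Let $\bar C$ be \tn{uB}-scaled in $\HOD$, and let $\varphi$ be $\sto$.
The following are equivalent:
\begin{itemize}
\item[1)] $\varphi(C)$ is true.
\item[2)] In $\HOD$, $\varphi(\bar C)$ has a \tn{uB}-scaled witness.
\item[3)] In every set generic extension of $\HOD$, $\varphi$ holds of the
 extension of $\bar C$.
\end{itemize}
\end{theorem}
\begin{proof}
1) $\Rightarrow$ 2):
The statement that $\varphi(C)$ has a uB-scaled witness is true and $\sto$.
Apply Lemma~\ref{scaled_iff} and Fact~\ref{down}.

2) $\Rightarrow$ 3):
Let $\bar B$ be the join of $\bar C$ and the witness.
Fix a poset $\mathbb P\in\HOD$.
Every condition lies in a filter that is generic over $V$,
 so it suffices to consider $\HOD[h]$ where $h\subseteq\mathbb P$ is
 generic over $V$.
By Lemma~\ref{elementary} and Fact~\ref{msw}, the structures
 $\langle H(\omega_1)^{\HOD},\in,\bar B\rangle$ and
 $$\mathcal B=\langle H(\omega_1)^{V[h]},\in,B^h\rangle$$
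 satisfy the same sentences.
By the same results and Lemma~\ref{extend}, every relation on the reals that is
 definable in $\mathcal B$ without parameters is the projection in $V[h]$ of a
 tree in $\HOD$.
So a nonempty section of such a relation by reals of $\HOD[h]$ has a member in
 $\HOD[h]$.
By the Tarski--Vaught test,
 $$\langle H(\omega_1)^{\HOD[h]},\in,B^h\cap\HOD[h]\rangle\preceq\mathcal B.$$
The extension of the witness to $\HOD[h]$ is uB there,
 so it witnesses $\varphi$ in $\HOD[h]$.

3) $\Rightarrow$ 1):
Let $X$ be a set of ordinals that codes $H(\omega_1)$.
By Fact~\ref{vopenka}, $\varphi(C)$ has a witness in $\HOD_X$.
This model has the same $H(\omega_1)$ as $V$,
 and the witness is uB in $V$ by Lemma~\ref{extend}.
\end{proof}

\section{The derived models of $V$ and $\HOD$}

Let $\lambda$ be a limit of Woodin cardinals, let
 $G\subseteq\Col(\omega,{<}\lambda)$ be generic over $V$, and let
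 $\R^*=\bigcup_{\alpha<\lambda}\R^{V[G\res\alpha]}$.
The (old) derived model of $V$ is $L(\R^*,\tn{Hom}^*)$, where $\tn{Hom}^*$
 consists of the sets of reals that are Suslin and co-Suslin in $V(\R^*)$.
It satisfies $\tn{AD}^+$ by a theorem of Woodin \cite{steel}.
Lemma 4.3 of \cite{gh} says that $\HOD^V(\R^*)$ is a symmetric extension of
 $\HOD^V$ by the same poset.
So $\HOD$ has a derived model with the same reals,
 although it might have no Woodin cardinals.
We show that the two derived models are equal.
The proof localizes the tree stretching argument of \cite[Lemma 6.4]{gh}.

\begin{theorem}
\label{derived}
Let $\lambda$ be a limit of Woodin cardinals, and let $V(\R^*)$ be a symmetric
 extension of $V$ by $\Col(\omega,{<}\lambda)$.
Then $V(\R^*)$ and $\HOD^V(\R^*)$ have the same Suslin, co-Suslin sets of reals.
\end{theorem}
\begin{proof}
One inclusion holds because $\HOD^V(\R^*)\subseteq V(\R^*)$.
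For the other, let $T,S\in V(\R^*)$ project to $B$ and $\R^*\setminus B$.
By symmetry, it suffices to find a tree for $B$ in $\HOD^V(\R^*)$.

Fix $\alpha<\lambda$ with $T,S\in V[G\res\alpha]$.
By the homogeneity of the collapse, $T$ and $S$ witness in $V[G\res\alpha]$ that
 $p[T]$ is ${<}\lambda$-uB.
By Fact~\ref{msw}, this set has a ${<}\lambda$-uB scale there.
Let $E$ be the code of that scale.
By Lemma~\ref{semiscale_abs}, the extension of $E$ to $\R^*$ codes norms on $B$
 whose tree $U$ satisfies $p[U]\cap\R^*=B$.

The extension of $E$ does not depend on a choice of trees for $E$.
So by homogeneity again, $U$ belongs to $V[G\res\alpha]$ and is definable there
 from $E$ and ordinals.
Let $X\in V$ be a bounded subset of $\lambda$ that codes a name for $E$.
Then $U$ has a $\Col(\omega,{<}\alpha)$-name in $\HOD^V_X$.
By Fact~\ref{vopenka}, $\HOD^V_X=\HOD^V[K]$, where $K\in V$ is generic for a
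 poset on an ordinal below $\lambda$.
Thus
 $$U\in\HOD^V[K][G\res\alpha].$$
A single real in $\R^*$ codes both $K$ and $G\res\alpha$,
 so $U\in\HOD^V(\R^*)$.
\end{proof}

\section{Upwards absoluteness of $\Omega$-provability (main theorem)}

We use the definitions of \cite{gh}; see \cite{primer} for background.
A countable transitive model $M$ of $\zfc$ is \textit{strongly $A$-closed} iff
 $A\cap M[G]\in M[G]$ for every $G$ that is set generic over $M$.
We write $\mathsf T\vdash_\Omega\varphi(x)$ iff there is a uB set $A$ such that
 every strongly $A$-closed model of $\mathsf T$ containing $\mathsf T$ and $x$
 satisfies ``$\mathsf T\models_\Omega\varphi(x)$.''

\begin{definition}
Let $R$ be a tree on $\omega\times\omega\times\Ord$ and let $T$ be a tree on
 $\omega\times\Ord$.
A \textit{reduction} of $R$ to $T$ is a function $\pi$ on $R$ such that
 $\pi(s,t,u)\in T_s$, and $\pi(r)\subseteq\pi(r')$ whenever $r'$ extends $r$.
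\end{definition}

If there is a reduction, then $(x,y)\in p[R]$ implies $x\in p[T]$.
Our first lemma is a converse.
Its proof is an instance of Martin's method of integrating a strategy with
 respect to a system of measures \cite{martin}.

\begin{lemma}
\label{reduction}
Let $\vec\mu$ be a weak homogeneity system for $T$.
Let $R$ be a countable tree on $\omega\times\omega\times\Ord$
 with no terminal nodes such that $p[R]\subseteq D(\vec\mu)$.
Then there is a reduction of $R$ to $T$.
\end{lemma}
\begin{proof}
We may assume that $R$ is nonempty.
For $r=(s,t,u)\in R$, write $T_r=T_s$ and $\mu_r=\mu_{s,t}$.
The latter is defined because $r$ lies on a branch of $R$.

Define decreasing sets $X^\xi_r\subseteq T_r$ as follows.
Let $X^0_r=T_r$, and take intersections at limit stages.
Put $v\in X^{\xi+1}_r$ iff $v\in X^\xi_r$ and, for every immediate successor
 $r'$ of $r$, some element of $X^\xi_{r'}$ extends $v$.
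Let $X_r=\bigcap_\xi X^\xi_r$.
The sets eventually stabilize, so every $v\in X_r$ has an extension in $X_{r'}$
 for each immediate successor $r'$ of $r$.
Hence if $X_{r_0}\neq\emptyset$, where $r_0$ is the root of $R$,
 then we can build a reduction by recursion on the length of $r$,
 keeping $\pi(r)\in X_r$.

Suppose towards a contradiction that $X_{r_0}=\emptyset$.
For $v\in T_r\setminus X_r$, let $\xi(r,v)$ be the ordinal $\xi$ with
 $v\in X^\xi_r\setminus X^{\xi+1}_r$.
Choose an immediate successor $c(r,v)$ of $r$ such that no element of
 $X^{\xi(r,v)}_{c(r,v)}$ extends $v$.
Thus for every $v'\in T_{c(r,v)}$ that extends $v$,
\begin{equation}\label{drop}
 v'\notin X_{c(r,v)}\quad\mbox{and}\quad\xi(c(r,v),v')<\xi(r,v).
\end{equation}

We now choose nodes $r_n$ and sets $Z_n\in\mu_{r_n}$ with
 $Z_n\subseteq T_{r_n}\setminus X_{r_n}$.
Let $Z_0=T_{r_0}$.
Suppose $r_n$ and $Z_n$ are given.
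Since $R$ is countable and $\mu_{r_n}$ is countably complete,
 $c(r_n,\cdot)$ is constant on some $Y_n\subseteq Z_n$ with $Y_n\in\mu_{r_n}$.
Let $r_{n+1}$ be its value there, and let
 $$Z_{n+1}=\{v'\in T_{r_{n+1}}:v'\res n\in Y_n\}.$$
This set is in $\mu_{r_{n+1}}$ because $\mu_{r_{n+1}}$ projects to $\mu_{r_n}$.
It is disjoint from $X_{r_{n+1}}$ by (\ref{drop}).

The nodes $r_n$ form a branch of $R$.
Since $p[R]\subseteq D(\vec\mu)$, there is an $f$ with $f\res n\in Y_n$
 for all $n$.
By (\ref{drop}), the ordinals $\xi(r_n,f\res n)$ are strictly decreasing.
This is a contradiction.
\end{proof}

Next we find suitable countable trees inside closed models.
This is a version of the argument of \cite[Theorem 2.37]{primer}.
We give the proof because we need to control the projections of the trees in $V$.

\begin{definition}
A pair of trees $R_0,R_1$ on $\omega\times\omega\times\Ord$ is
 \textit{$\lambda$-exhaustive} iff $\Col(\omega,\lambda)$ forces that for every
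 real $x$ there is a real $y$ with $(x,y)\in p[R_0]\cup p[R_1]$.
\end{definition}

\begin{lemma}
\label{inner_trees}
Assume there is a proper class of Woodin cardinals.
Let $D_0,D_1\subseteq\R^2$ be \tn{uB} sets such that for every $x$ there is a
 $y$ with $(x,y)\in D_0\cup D_1$.
Then there is a \tn{uB} set $B$ with the following property.
If $M$ is strongly $B$-closed and $\lambda\in M$ is an infinite ordinal,
 then there are trees $R_0,R_1\in M$ with no terminal nodes such that
\begin{itemize}
\item[1)] $p[R_i]\subseteq D_i$ holds in $V$ for $i<2$, and
\item[2)] $M\models$ ``$R_0,R_1$ is $\lambda$-exhaustive.''
\end{itemize}
\end{lemma}
\begin{proof}
By Fact~\ref{msw}, each $D_i$ has a uB scale, with code $E_i$ say.
From the leftmost branches of their trees we get a function $F:\R\to\R$ in
 $L(E_0,E_1,\R)$ such that $(x,F(x))\in D_0\cup D_1$ for all $x$.
Let $B$ be the join of $D_0$, $D_1$, $E_0$, $E_1$, and
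 $\{(n,k,x):F(x)(n)=k\}$.
Then $B$ is uB.

Fix $M$ and $\lambda$ as in the statement.
The ordinal $\lambda$ is countable, and the set $\mathcal G$ of functions that are
 $\Col(\omega,\lambda)$-generic over $M$ is comeager in ${}^\omega\lambda$.
Let $g\in\mathcal G$.
Since $B\cap M[g]\in M[g]$, the model $M[g]$ is closed under $F$,
 and it contains $D_i\cap M[g]$ and $E_i\cap M[g]$.
The last set codes a sequence of norms on $D_i\cap M[g]$.
Let $R^g_i\in M[g]$ be the tree of these norms.
It has no terminal nodes, and $D_i\cap M[g]\subseteq p[R^g_i]$.

We claim that $p[R^g_i]\subseteq D_i$ holds in $V$.
Given a branch $(x,y,f)$, choose for each $k$ a pair
 $(x_k,y_k)\in D_i\cap M[g]$ that gives rise to its node of length $k$.
These pairs converge to $(x,y)$.
For each $n$ they are eventually equivalent in the $n$th prewellordering of
 $E_i\cap M[g]$, and hence in that of $E_i$.
So $(x,y)\in D_i$.

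It remains to remove the dependence on $g$.
For a node $r\in M$ and $i<2$, the set $\{g\in\mathcal G:r\in R^g_i\}$ is
 projective in $B$, so it has the property of Baire.
It is invariant under finite changes to $g$, because $R_i^g$ depends only on
 the model $M[g]$.
By the topological zero-one law \cite[8.47]{kechris}, it is meager or comeager.
There are only countably many $r$, so there are trees $R_0,R_1$ and a comeager
 $\mathcal G'\subseteq\mathcal G$ such that $R^g_i=R_i$ for all $g\in\mathcal G'$.

Choose $g,g'\in\mathcal G'$ that are mutually generic over $M$.
Then $R_i\in M[g]\cap M[g']=M$, and 1) holds by the claim.
For each real $x\in M[g]$, the pair $(x,F(x))$ belongs to $M[g]$ and to
 $p[R_0]\cup p[R_1]$.
So 2) holds by the homogeneity of $\Col(\omega,\lambda)$.
\end{proof}

We can now prove a basis theorem for strongly closed models.
A \textit{code} for a countable transitive model $M$ is the elementary diagram
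 of a structure with domain $\omega$ that is isomorphic to $\langle M,\in\rangle$.

\begin{theorem}
\label{basis}
Assume there is a proper class of Woodin cardinals, and let $H$ be a weak ground.
Let $\mathcal K$ be a set of countable transitive models of $\zfc$ whose set of
 codes is the projection of a tree in $H$.
Suppose that for every \tn{uB} set $B$, some member of $\mathcal K$ is strongly
 $B$-closed.
Then for every \tn{uB} set $\bar A$ of $H$, there is an $M\in\mathcal K\cap H$
 such that
 $$H\models\mbox{``$M$ is countable and strongly $\bar A$-closed.''}$$
\end{theorem}
\begin{proof}
There are only set many sets of reals,
 so we can fix $\kappa$ such that every ${<}\kappa$-uB set is uB.
Let $\delta>\kappa$ be Woodin.
By Lemma~\ref{extend}, fix trees $T_0,T_1\in H$ that project to complements in
 $V^{\Col(\omega,\delta)}$ with $p[T_1]\cap H=\bar A$.
Call a countable transitive model $M$ of $\zfc$ \textit{certified} iff for every
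 infinite ordinal $\lambda\in M$ there are $R_0,R_1\in M$ such that
 $M\models$ ``$R_0,R_1$ is $\lambda$-exhaustive''
 and each $R_i$ has a reduction to $T_i$.

\medskip\noindent\textit{Step 1: Some member of $\mathcal K$ is certified.}
By Fact~\ref{msw}, $T_i$ has a weak homogeneity system $\vec\mu_i$ of
 $\kappa$-complete ultrafilters.
The set $D_i=D(\vec\mu_i)$ is ${<}\kappa$-uB, and hence uB.
Every real lies in $p[T_0]\cup p[T_1]$, so Lemma~\ref{inner_trees} applies to
 $D_0,D_1$.
Let $B$ be the set it gives, and let $M\in\mathcal K$ be strongly $B$-closed.
For each $\lambda$ we get trees $R_0,R_1\in M$ with $p[R_i]\subseteq D_i$.
They are countable, so by Lemma~\ref{reduction} each $R_i$ has a reduction
 to $T_i$.

\medskip\noindent\textit{Step 2: Some member of $\mathcal K$ is countable and
 certified in $H$.}
Let $Q\in H$ project to the set of codes of members of $\mathcal K$.
Let $\theta$ be an ordinal such that $Q,T_0,T_1$ are trees on
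 $\omega\times\theta$.
Consider tuples
 $$\big(z,\ f,\ \langle a_{n,i}:n<\omega,\ i<2\rangle,\
 \langle\pi_{n,i}:n<\omega,\ i<2\rangle\big),$$
 where $a_{n,i}<\omega$ and $\pi_{n,i}:\omega\to{}^{<\omega}\theta$.
We require that $(z,f)$ be a branch of $Q$.
For each $n$ that $z$ declares to be an infinite ordinal, we also require:
\begin{itemize}
\item $z$ declares $a_{n,0},a_{n,1}$ to be an $n$-exhaustive pair of trees.
\item If $z$ declares $m$ to be a node of $a_{n,i}$ with first coordinate $s$,
 where $s\in{}^{<\omega}\omega$, then $(s,\pi_{n,i}(m))\in T_i$.
\item If $z$ declares $m,m'$ to be nodes of $a_{n,i}$ with $m'$ extending $m$,
 then $\pi_{n,i}(m)\subseteq\pi_{n,i}(m')$.
\end{itemize}
A tuple has countably many coordinates, and each instance of a requirement
 involves only finitely many of them.
So the tuples that meet the requirements are the branches of a tree on ordinals
 that is built from $Q,T_0,T_1$ and belongs to $H$.
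By Step 1 this tree has a branch in $V$, so it has one in $H$.
The first coordinate of that branch codes some $M\in\mathcal K$.
Then $M$ belongs to $H$ and is countable there,
 and the remaining coordinates show that it is certified.

\medskip\noindent\textit{Step 3: This $M$ is strongly $\bar A$-closed in $H$.}
Work in $H$.
Let $G\subseteq\mathbb P$ be generic over $M$, and let $\lambda\in M$ be an
 infinite ordinal with $\lambda\ge|\mathbb P|^M$.
Let $R_0,R_1$ be the trees given for $\lambda$, and put
 $$A_i=\{x\in\R^{M[G]}:M[G]\models(\exists y)\,(x,y)\in p[R_i]\}.$$
In $M$, the poset $\mathbb P\times\Col(\omega,\lambda)$ is equivalent to
 $\Col(\omega,\lambda)$.
So by exhaustiveness and absoluteness, $A_0\cup A_1=\R^{M[G]}$.
The reductions show that $A_1\subseteq p[T_1]=\bar A$ and
 $A_0\subseteq p[T_0]=\R\setminus\bar A$.
Therefore $\bar A\cap M[G]=A_1\in M[G]$.
\end{proof}

\begin{cor}
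\label{up}
Assume there is a proper class of Woodin cardinals, and let $H$ be a weak ground.
Let $\mathsf T\supseteq\zfc$ be a theory and $x$ a real, both in $H$.
If $H\models[\,\mathsf T\vdash_\Omega\varphi(x)\,]$,
 then $\mathsf T\vdash_\Omega\varphi(x)$.
\end{cor}
\begin{proof}
Let $\mathcal K$ consist of the countable transitive models of $\mathsf T$ that
 contain $\mathsf T$ and $x$ and do not satisfy
 ``$\mathsf T\models_\Omega\varphi(x)$.''
Its set of codes is $\Pi^1_1(\mathsf T,x)$, so it is the projection of a
 Shoenfield tree on $\omega\times\omega_1^V$ that belongs to $H$.
Suppose that $\mathsf T\not\vdash_\Omega\varphi(x)$.
Then Theorem~\ref{basis} applies to $\mathcal K$.
It shows that no uB set of $H$ witnesses
 $\mathsf T\vdash_\Omega\varphi(x)$ in $H$.
\end{proof}

\begin{theorem}[Main Theorem]
\label{main}
Assume there is a proper class of Woodin cardinals.
Let $\mathsf T\supseteq\zfc$ be a theory and $x$ a real, both in $\HOD$.
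Then for every formula $\varphi$,
 $$\mathsf T\vdash_\Omega\varphi(x)\quad\Longleftrightarrow\quad
 \HOD\models\big[\,\mathsf T\vdash_\Omega\varphi(x)\,\big].$$
\end{theorem}
\begin{proof}
The left to right direction is \cite[Proposition 8.1]{gh},
 an instance of Fact~\ref{down}.
The other direction is Corollary~\ref{up} with $H=\HOD$.
\end{proof}

The forcing invariance of $\Omega$-provability is normally proved from
 Woodin cardinals in the ground model.
Over $\HOD$, the Woodin cardinals of $V$ are enough:

\begin{cor}
Assume there is a proper class of Woodin cardinals.
The set of sentences $\varphi$ with $\zfc\vdash_\Omega\varphi$ is the same in $V$
 and in every set generic extension of $\HOD$.
\end{cor}
\begin{proof}
As before, it suffices to consider $\HOD[h]$ with $h$ generic over $V$.
The assertion $\zfc\vdash_\Omega\varphi$ is $\sto$.
If it is true, then it holds in $\HOD[h]$ by Theorem~\ref{tfae}.
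Conversely, $\HOD[h]$ is a weak ground of $V[h]$, because each set in $V[h]$
 lies in some $\HOD_X[h]$.
So if the assertion holds in $\HOD[h]$, then it holds in $V[h]$ by
 Corollary~\ref{up}, and in $V$ by Fact~\ref{msw}.
\end{proof}

As in \cite{gh}, say that the $\Omega$ conjecture holds in $\HOD$ iff $\HOD$
 satisfies that its $\Omega$-validities are $\Omega$-theorems.

\begin{cor}
Assume there is a proper class of Woodin cardinals.
The $\Omega$ conjecture holds iff it holds in $\HOD$ and every
 $\Omega$-validity of $V$ is an $\Omega$-validity of $\HOD$.
\end{cor}
\begin{proof}
Assume the $\Omega$ conjecture.
It holds in $\HOD$ by \cite[Corollary 8.3]{gh}.
An $\Omega$-validity of $V$ is an $\Omega$-theorem of $V$, hence of $\HOD$.
By soundness, it is an $\Omega$-validity of $\HOD$.
Conversely, under the two stated assumptions an $\Omega$-validity of $V$ is an
 $\Omega$-theorem of $\HOD$, and we apply Theorem~\ref{main}.
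\end{proof}

\section{Universally Baire sets and sequences of ordinals}

In this section we work in $\zfc$.
We attach to each set of reals a family of trees that absorbs all of its
 Suslin representations.
As in the Martin--Solovay construction \cite{ms}, the nodes record ranks in
 wellfounded trees.
Here we keep the ranks for all reals at once and use no measures.

\begin{definition}
For $B\subseteq\R$ and an ordinal $\theta$, let $U(B,\theta)$ be the tree of all
 pairs $(s,\langle\rho_0,\dots,\rho_{n-1}\rangle)$ with the following properties.
We have $s\in{}^n\omega$ and $\rho_i:\R\to\theta$.
Whenever $i+1<n$, $z\in\R\setminus B$, and $z\res(i+1)=s\res(i+1)$, we have
 $$\rho_{i+1}(z)<\rho_i(z).$$
\end{definition}

After wellordering ${}^{\R}\theta$, we can regard this as a tree on
 $\omega\times\Ord$.
The tree is not recomputed when we pass to a larger model.

\begin{lemma}
\label{maximal}
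Let $B\subseteq\R$.
\begin{itemize}
\item[1)] For every $\theta$, $p[U(B,\theta)]\subseteq B$ holds in $V$.
\item[2)] If $T$ is a tree on $\omega\times\Ord$ with $p[T]\subseteq B$,
 then for all large $\theta$ the inclusion $p[T]\subseteq p[U(B,\theta)]$ holds
 in $V$ and in every generic extension.
\end{itemize}
\end{lemma}
\begin{proof}
If $z\in\R\setminus B$ and $(z,\vec\rho\,)$ is a branch, then the ordinals
 $\rho_i(z)$ are strictly decreasing. This proves 1).

For 2), note that $T_z$ is wellfounded for every $z\in\R\setminus B$.
Let $\theta>0$ exceed the ranks of all of these trees.
For $(s,v)\in T$, define $\rho_{s,v}:\R\to\theta$ in $V$ by
 $$\rho_{s,v}(z)=\begin{cases}
 \mbox{the rank of $v$ in $T_z$}&\mbox{if $z\notin B$ and $s\subseteq z$,}\\
 0&\mbox{otherwise.}\end{cases}$$
If $(x,f)$ is a branch of $T$ in any extension of $V$, then
 $(x,\langle\rho_{x\res i,f\res i}:i<\omega\rangle)$ is a branch of
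 $U(B,\theta)$.
\end{proof}

\begin{theorem}
\label{sequences}
Let $M$ be an inner model of $\zfc$ that contains every
 $2^{\aleph_0}$-sequence of ordinals, and let $\lambda$ be an infinite cardinal.
Then every ${\le}\lambda$-\tn{uB} set of reals is ${\le}\lambda$-\tn{uB} in $M$.
\end{theorem}
\begin{proof}
The model $M$ contains every real, every set of reals, and every function from
 $\R$ to $\Ord$.
So it contains each tree $U(B,\theta)$, together with a wellordering of its nodes.

Let $T,S$ witness that $A$ is ${\le}\lambda$-uB.
Choose $\theta$ large enough for Lemma~\ref{maximal} to apply to both trees.
Let $T'=U(A,\theta)$ and $S'=U(\R\setminus A,\theta)$.
These trees project to $A$ and $\R\setminus A$ in $V$, and therefore in $M$.
In particular their projections are disjoint in every outer model.

Let $g$ be $\Col(\omega,\lambda)$-generic over $V$.
Every real of $M[g]$ lies in $p[T]\cup p[S]$, and hence in $p[T']\cup p[S']$.
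So $T'$ and $S'$ project to complements in $M[g]$.
By homogeneity, this is forced over $M$.
\end{proof}

\begin{cor}
\label{same_ub}
If $M$ is a weak ground that contains every $2^{\aleph_0}$-sequence of ordinals,
 then $M$ and $V$ have the same \tn{uB} sets.
Hence they satisfy the same $\sto$ statements.
\end{cor}
\begin{proof}
Combine Theorem~\ref{sequences} with Lemma~\ref{extend}.
\end{proof}

Applying this inside $\HOD$ gives a case of the two questions of \cite{gh}.
The hypothesis concerns only the internal structure of $\HOD$,
 and allows $\HOD$ to be arbitrarily far from $V$.

\begin{cor}
\label{hod_sequences}
Assume there is a proper class of Woodin cardinals.
Suppose $\HOD$ has a weak ground $M$ with a proper class of Woodin cardinals,
 and $M$ contains every sequence of ordinals in $\HOD$ of length
 $(2^{\aleph_0})^{\HOD}$.
Then every set that is \tn{uB} via $\OD$ trees has a scale that is $\OD$ and
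 \tn{uB}.
Moreover, $\sto$ statements with such parameters are absolute between $V$ and
 $\HOD$ in both directions.
\end{cor}
\begin{proof}
By Corollary~\ref{same_ub} applied in $\HOD$, the models $M$ and $\HOD$ have the
 same reals and the same uB sets.
By Fact~\ref{msw} applied in $M$, all of these sets are uB-scaled.
Now use Lemma~\ref{scaled_iff} and Theorem~\ref{tfae}.
\end{proof}

By Lemma~\ref{scaled_iff} and Theorem~\ref{tfae}, a negative answer to either
 question of \cite{gh} would make $\HOD$ a model of $\zfc$ with a uB set that has
 no uB semiscale.
We do not know of any such model.

\begin{question}
Does $\zfc$ prove that every universally Baire set of reals has a universally
 Baire semiscale?
\end{question}

\end{document}
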